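\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\en}{\mathrm{energy}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title[Multilinear Hilbert transforms of every degree]{Variational bounds for multilinear Hilbert transforms of every degree on functions with $\ell^q$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove $L^2$ variation-norm estimates for the $n$-linear Hilbert transform and the simplex Hilbert transform, for every $n$, on bounded periodic functions whose Fourier coefficients lie in $\ell^q$ for some $q<2$. The bounds are uniform in the slopes and polylogarithmic in the $\ell^q$ norms. The proof has two main ingredients: (i) a second-order bound for the simplex form on a single cube, and (ii) a majorization lemma for Gram matrices along the singular hyperplane. The case of arbitrary bounded functions is not settled here.
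\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the pair of $n$-linear operators
\[
H_r(y)=\int_1^r \big(\Pi_s(y)-\Pi_{-s}(y)\big)\,\frac{ds}{s},\qquad
A_r(y)=\frac1r\int_0^r\Pi_s(y)\,ds,\qquad 0<r<\infty,
\]
where
\[
\Pi_s(y)=f_1(T_1^sy)\cdots f_n(T_n^sy)
\]
and $T_1,\dots,T_n$ are commuting measurable flows preserving a probability measure on a space $Y$. Two examples are of particular interest. If $Y=\Tor=\R/\Z$ and $T_i^sy=y+c_is$ with real $c_i\neq 0$, then the differences $H_{r'}-H_r$ are the truncations of the \emph{$n$-linear Hilbert transform} with slopes $c_i$. If $Y=\Tor^n$ and $T_i$ translates the $i$-th coordinate, they are the truncations of the \emph{simplex Hilbert transform} of degree $n$. Both transforms are conjectured to satisfy $L^p$ bounds for every $n$.

We control these operators in the variation-norm
\[
\|g(r)\|_{V^2_r}=\sup_{J,\ r_0<\dots<r_J}\Big(\sum_{j=1}^J|g(r_j)-g(r_{j-1})|^2\Big)^{1/2}.
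\]
Let $P_{i,\sigma}$ be the orthogonal projection of $L^2(Y)$ onto the functions $g$ with $g\circ T_i^s=e^{2\pi\sqrt{-1}\sigma s}g$ for all $s$. Put
\[
[f]_{q,i}=\Big(\sum_{\sigma\in\R}\|P_{i,\sigma}f\|_2^q\Big)^{1/q}
\]
if $f=\sum_\sigma P_{i,\sigma}f$, and $[f]_{q,i}=\infty$ otherwise. Our main result is

\begin{theorem}\label{main}
Let $n\ge2$, $1\le q<2$ and $\Gamma\ge2$. If $\|f_i\|_\infty\le1$ and $[f_i]_{q,i}\le\Gamma$ for $i=1,\dots,n$, then
\begin{equation}\label{maineq}
\|H_r(y)\|_{L^2_y(V^2_r)}+\|A_r(y)\|_{L^2_y(V^2_r)}\le C_{n,q}(\log\Gamma)^{C_n}.
\end{equation}
The constants do not depend on the flows. In particular $H_r$ and $A_r$ converge almost everywhere, both as $r\to0$ and as $r\to\infty$.
\end{theorem}

In both examples $[f]_{q,i}\le\|\hat f\|_{\ell^q}$, and every bounded function satisfies the hypothesis with $q=2$. So any improvement of the exponent in Bessel's inequality suffices for the existence of the principal value, in every degree and uniformly in the slopes. The hypothesis imposes no modulus of continuity, since it does not restrict the location of the frequencies. Taking $q=1$ gives the bound $C(\log R)^{C}$ for trigonometric polynomials which are bounded by one and have $R\ge 2$ arbitrary frequencies. This is a multilinear counterpart of the multi-frequency estimates of Bourgain \cite{Bo} and Nazarov--Oberlin--Thiele \cite{NOT}. The hypothesis $\hat f\in\ell^q$ is that of the Menshov--Paley--Zygmund theorem, whose variational form appears in \cite{OSTTW}.

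The characters play no special role in the main part of the proof. With a loss which is logarithmic in the number of scales, they can be replaced by singular vectors. Given $F(x_0,x')$ on $\Tor\times\Tor^n$, let $\|F\|_{S^q}$ be the Schatten norm of the operator from $L^2(\Tor)$ to $L^2(\Tor^n)$ with kernel $F$. Again $\|F\|_{S^2}\le\|F\|_\infty$.

\begin{theorem}\label{schatten}
Let $n\ge2$, $1\le q<2$, $\Gamma\ge2$, and let $N$ be a positive integer. For $1\le i\le n$ let $F_i(x_0,\dots,x_n)$ be a function on $\Tor^{n+1}$ which does not depend on $x_i$ and satisfies $\|F_i\|_\infty\le1$ and $\|F_i\|_{S^q}\le\Gamma$. Then
\[
\Big\|\int_{2^{-N}<|s|<1}\prod_{i=1}^nF_i(s-x_1-\dots-x_n,x')\,\frac{ds}s\Big\|_{L^2_{x'}(\Tor^n)}\le C_{n,q}\big(\log(\Gamma N)\big)^{C_n}.
\]
\end{theorem}

Our starting point was the variation-norm estimate of Do, Oberlin and Palsson \cite{DOP1} for the Walsh model of the bilinear Hilbert transform, which followed the work of Lacey and Thiele \cite{LT} and Lacey \cite{La}. Continuous bilinear results were obtained later in \cite{DOP2,BD,ZF}. Recent preprints of OpenAI bound the simplex transform of degree two, with its $\varrho$-variation for $\varrho>2$ \cite{OA1,OA2}, and the trilinear Hilbert transform with slopes $1,2,3$ \cite{OA3}. None of these results needs a spectral hypothesis. In higher degree, the results for general functions that we know of only improve on the trivial bound $O(N)$ for $N$ dyadic scales. Tao \cite{Ta} and Zorin-Kranich \cite{ZK} obtained $o(N)$, and Durcik, Kova\v{c} and Thiele \cite{DKT} obtained $O(N^{1-2^{1-n}})$. For the averages, van Doorn, Durcik, Roos, Slav\'ikov\'a and Thiele \cite{DDRST} bound the variation in norm with any exponent greater than $2^{n-1}$. These savings deteriorate exponentially with $n$. In Theorem \ref{main}, neither the variation exponent nor the range of $q$ depends on $n$.

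We do not prove the conjectures themselves. The constant $C_{n,q}$ given by our argument tends to infinity as $q\to2$, and we obtain no new bound for arbitrary bounded functions.

\subsection{Structure of the paper} Sections \ref{termsection} and \ref{auxsection} contain definitions and estimates for positive matrices. In Section \ref{cubesection} we bound the simplex form on one cube by \emph{squared} increments of Gram matrices of partial products of the inputs. In Section \ref{majsection} we majorize these matrices, so that the increments can be summed over the cubes near the singular hyperplane. These two sections contain the new arguments. The theorems are deduced in Section \ref{proofsection}.

Several ideas are borrowed. Telescoping a convex energy over scales in entangled forms goes back to Kova\v{c} \cite{Ko}, and the use of a non-polynomial trace function of local Gram matrices as the energy comes from the work on the triangular transform \cite{OA1,OA2}. The Bures distance and its relation to entropy and Fisher information are standard in quantum information theory. The passage to the variation-norm is the Rademacher--Menshov argument of Lewko--Lewko \cite{LL}, as in \cite{DOP1}.

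\subsection{Notational conventions} By multilinearity we may split each input into real and imaginary parts, so all functions and matrices are real unless they are eigenfunctions. We write $\E_S$ for the average over a set $S$, and $L^2(S)$ always carries the normalized measure. The Euclidean and Hilbert--Schmidt norms are denoted $|\cdot|$. A matrix is called positive if it is symmetric and positive semidefinite. Dyadic intervals are half-open. Implicit constants in $\lesssim$ may depend on $n$, and in Section \ref{proofsection} also on the exponents $q$ and $\kappa$. Given a parameter $M\ge3$, the notation $X\lessapprox X'$ means $X\lesssim(\log M)^{C_n}X'$.

\section{Terminology}\label{termsection}

Write $x=(x_0,x')=(x_0,\dots,x_n)$, and let $\pi_j$ be the projection which deletes $x_j$. For a dyadic cube $Q=I_0\times\dots\times I_n$ let $w(Q)=|I_0|^n$, which is the volume of each $\pi_jQ$.

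Fix a dyadic cube $Q_0$ of side one and powers of two $1=\ell_0>\dots>\ell_N$, where $N\ge1$. A \emph{tree} $\T=\T_0\cup\dots\cup\T_N$ consists of collections $\T_t$ of dyadic cubes of side $\ell_t$ such that $\T_0=\{Q_0\}$, each cube of $\T_{t+1}$ lies in a cube of $\T_t$, and each $\pi_j$ is at most $(2n+4)$-to-one on each $\T_t$. The typical example is formed by the cubes near the hyperplane $x_0+\dots+x_n=0$. The last condition will be used as follows. If $g\ge0$, and $S$ is the dyadic cube of side $\ell_t$ containing a uniformly distributed point of $\pi_jQ_0$, then
\begin{equation}\label{count}
\sum_{Q\in\T_t}w(Q)\,g(\pi_jQ)\lesssim\E\, g(S).
\end{equation}
We also fix $M\ge N+2$.

A \emph{bump} on a dyadic interval $I$ is a function $\phi=\sum_{l\ge1}\phi^{(l)}$ of mean zero whose dyadic martingale differences satisfy $|\phi^{(l)}|\le2^{-l}$. Here $\phi^{(l)}$ is constant on the dyadic intervals of length $2^{-l}|I|$. A mean zero function with Lipschitz constant $O(1/|I|)$ is a bounded multiple of a bump.

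\begin{claim}\label{bessel}
If $g$ is a vector-valued function on a dyadic interval $I^*$, then
\[
\sum_{I\subset I^*}|I|\sup_{\phi}|\E_I\phi g|^2\le\int_{I^*}|g|^2,
\]
where $I$ is dyadic and $\phi$ ranges over the bumps on $I$.
\end{claim}

\begin{proof}
Let $g_I^{(l)}$ be the $l$-th martingale difference of $g$ on $I$. By Cauchy--Schwarz, $|\E_I\phi g|^2\le\sum_l2^{-l}\E_I|g_I^{(l)}|^2$. For fixed $l$ the functions $1_Ig_I^{(l)}$ are projections of $g$ onto mutually orthogonal subspaces.
\end{proof}

For each $Q\in\T$ and each $i$ we are given a bump $\phi_{Q,i}$ on $I_i$. If $F_i$ is independent of $x_i$ for $i=0,\dots,n$, set
\[
\Lambda_Q(F)=\E_{x\in Q}\prod_{i=0}^n\phi_{Q,i}(x_i)F_i(x).
\]
Until Section \ref{proofsection}, all functions, including the bumps, are step functions on one fine dyadic grid. The Hilbert spaces below may therefore be taken finite dimensional.

A function $\Phi$ has \emph{size at most $M$} if it comes with a representation
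\[
\Phi(x)=a(x_0)\cdot u(x'),
\]
where $a$ and $u$ take values in a Euclidean space of dimension at most $M$, and $|a|,|u|\le M$. Sizes multiply under products. When an index $j\in\{1,\dots,n\}$ is specified, we write $x'=(x_j,z)$ and $Z(Q)=\prod_{i\ne0,j}I_i$. The Gram matrices of $\Phi$ are
\[
C(I)=\E_{x_0\in I}\,aa^T,\qquad B(Q)=\E_{x'\in\pi_0Q}\,uu^T,\qquad b_z(I)=\E_{x_j\in I}\,uu^T.
\]
Note that $\E_Q\Phi^2=\tr C(I_0)B(Q)$ and $B(Q)=\E_{z\in Z(Q)}b_z(I_j)$.

A \emph{$0$-majorant} of $\Phi$ is a family of positive matrices $X_Q$, $Q\in\T$, of operator norm at most $M^8$, such that
\begin{equation}\label{maj0}
C(I_0)\le\sum_{\tilde Q\in\T:\ \tilde Q\supset Q}X_{\tilde Q}\qquad(Q\in\T).
\end{equation}
Its \emph{mass} is $\sum_Qw(Q)\tr X_QB(Q)$. For $j\ge1$, a \emph{$j$-majorant} is a family of positive matrices $Y_Q(z)$, $z\in Z(Q)$, with the same norm bound, such that
\begin{equation}\label{majj}
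b_z(I_j)\le\sum_{\tilde Q\in\T:\ \tilde Q\supset Q}Y_{\tilde Q}(z)\qquad(Q\in\T,\ z\in Z(Q)).
\end{equation}
Its mass is $\sum_Qw(Q)\E_{z\in Z(Q)}\tr C(I_0)Y_Q(z)$.

Finally, for intervals $I'\subset I$, let $\mu_{I,I'}$ be the average of the uniform probability measures on $I$ and $I'$. For cubes $S'\subset S$ of any dimension, $\mu_{S,S'}$ is the product of these measures over the sides.

\section{Auxiliary estimates}\label{auxsection}

For positive matrices $P,P',W$ define the weighted Bures distance
\[
d_W(P,P')=\min_{O\ \mathrm{orthogonal}}\big|W^{1/2}(P'^{1/2}-P^{1/2}O)\big|,
\]
and omit $W$ if it is the identity. The function $d$ is a metric, see for example \cite{BJL}. The polar decomposition shows that
\[
d(GG^T,G'G'^T)^2=|G|^2+|G'|^2-2\|G^TG'\|_{S^1}
\]
for matrices $G,G'$ of the same shape. Consequently
\begin{gather}
d(GG^T,G'G'^T)\le|G-G'|,\label{factor}\\
d_{J^TJ}(P,P')=d(JPJ^T,JP'J^T).\label{intrinsic}
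\end{gather}
For a function $h$ with values in a Hilbert space we abbreviate
\[
d(h;I,I')=d(\E_Ihh^T,\E_{I'}hh^T).
\]

\begin{lemma}\label{bures}
Let $P,P',W,W',Y$ be positive and $c\ge0$.

(i) There is a positive $X\le2(P+P')$ with $\tr WX=d_W(P,P')^2$ and
\[
\ip{P'v}{v}^{1/2}\le\ip{Pv}{v}^{1/2}+\ip{Xv}{v}^{1/2}\quad\text{for all }v.
\]
In particular $P'\le2P+2X$.

(ii) If $W'\le cW+Y$, then
\[
d_{W'}(P,P')^2\le c\,d_W(P,P')^2+2\tr Y(P+P').
\]
\end{lemma}

\begin{proof}
Take a minimizing $O$, and put $G=P'^{1/2}-P^{1/2}O$ and $X=GG^T$. Then (i) follows from the triangle inequality for $|G^Tv|$, and (ii) from $d_{W'}(P,P')^2\le\tr W'X$.
\end{proof}

By (ii), $d_W$ increases with $W$. The next lemma is the source of the logarithms in our theorems.

\begin{lemma}\label{entropy}
Let $P_t,W_t$, $0\le t\le T$, be positive random matrices adapted to a finite filtration $(\mathcal F_t)$, and let $(P_t)$ be a martingale. Let $W_t^+,\overline W_t$ be positive random matrices with $W_t^+\le W_{t+1}$. Assume that, conditionally on $\mathcal F_t$,
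\begin{itemize}
\item $P_{t+1}$ is independent of $(W_t^+,\overline W_t)$;
\item $\overline W_t$ has mean $W_t$, and $\E f(\overline W_t)\le\E f(W_t^+)$ for all convex $f$.
\end{itemize}
If $T$ and the dimension are $O(M)$, and $P_T,W_T$ have norm $O(M^{10})$, then
\[
\sum_{t<T}\E\,d_{\overline W_t}(P_t,P_{t+1})^2\lesssim1+(\log M)\,\E\tr P_TW_T.
\]
\end{lemma}

\begin{proof}
Let $\lambda=M^{-2}$ and $\psi(p)=(p+\lambda)\log(1+p/\lambda)-p$. On $[0,\infty)$ this function is convex and increasing, and $0\le\psi(p)\le p\log(1+p/\lambda)$. From $s\log(s/s')-s+s'\ge(\sqrt s-\sqrt{s'})^2$ we get
\[
(\sqrt{p'}-\sqrt p)^2\le2\big(\psi(p')-\psi(p)-\psi'(p)(p'-p)\big)+2\lambda.
\]
Apply this to the eigenvalues of two positive matrices $P,P'$, multiply by the squared inner products of the corresponding eigenvectors, and sum. The result is
\begin{equation}\label{klein}
d(P,P')^2\le2\tr\big(\psi(P')-\psi(P)-\psi'(P)(P'-P)\big)+O(M^{-1}).
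\end{equation}
Now let
\[
\Psi(P,W)=\tr\psi(W^{1/2}PW^{1/2})=\tr\psi(P^{1/2}WP^{1/2}).
\]
The trace of a convex increasing function is convex and increasing on symmetric matrices (see \cite{Ca}), so $\Psi$ has these properties in each argument. Apply \eqref{klein} after conjugation by $\overline W_t^{1/2}$. The linear term has mean zero by independence, and thus
\[
\E\,d_{\overline W_t}(P_t,P_{t+1})^2\le2\E\Psi(P_{t+1},\overline W_t)-2\E\Psi(P_t,\overline W_t)+O(M^{-1}).
\]
The hypotheses give $\E\Psi(P_t,\overline W_t)\ge\E\Psi(P_t,W_t)$ and
\[
\E\Psi(P_{t+1},\overline W_t)\le\E\Psi(P_{t+1},W_t^+)\le\E\Psi(P_{t+1},W_{t+1}).
\]
Sum in $t$, and use $\Psi\ge0$ and $\Psi(P_T,W_T)\lesssim(\log M)\tr P_TW_T$.
\end{proof}

We apply this in two situations. Let $\Phi^1,\dots,\Phi^m$, $m\le2n$, have size at most $M$. Write $\mathbf C(I)$ and $\mathbf b_z(I)$ for the Gram matrices of the concatenated vectors $(a^1,\dots,a^m)$ and $(u^1,\dots,u^m)$.

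\begin{lemma}\label{sums}
Let $1\le j\le n$, and let $1\ge r_0>\dots>r_T$ be powers of two with $T\le2M$.

(a) Suppose each $\Phi^k$ has a $0$-majorant $X^k$ of mass at most $K$. Let $S_t=I^t\times Z^t$ be the dyadic cube of side $r_t$ containing a uniformly distributed point $(x_j,z)\in\pi_0Q_0$, and put $W_t=\bigoplus_k\sum_{Q:\,\pi_0Q\supset S_t}X^k_Q$. Then
\[
\sum_{t<T}\E\,d_{W_t}\big(\mathbf b_z(I^t),\mathbf b_z(I^{t+1})\big)^2\lessapprox1+K.
\]

(b) Suppose each $\Phi^k$ has a $j$-majorant $Y^k$ of mass at most $K$. Let $S_t=I^t\times Z^t$ be the dyadic cube of side $r_t$ containing a uniformly distributed point $(x_0,z)\in\pi_jQ_0$. Put $\mathbf Y_t=\bigoplus_k\sum_{Q:\,\pi_jQ\supset S_t}Y_Q^k$ and $\overline W_t=\int\mathbf Y_t\,d\mu_{Z^t,Z^{t+1}}$. Then
\[
\sum_{t<T}\E\,d_{\overline W_t}\big(\mathbf C(I^t),\mathbf C(I^{t+1})\big)^2\lessapprox1+K.
\]
\end{lemma}

\begin{proof}
For (a), fix $z$, apply Lemma \ref{entropy} with $P_t=\mathbf b_z(I^t)$ and $W_t^+=\overline W_t=W_t$, and integrate in $z$.

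For (b), take $P_t=\mathbf C(I^t)$, $W_t=\E_{Z^t}\mathbf Y_t$ and $W_t^+=\E_{Z^{t+1}}\mathbf Y_t$. Given $S_t$, the interval $I^{t+1}$ and the sides of $Z^{t+1}$ are independent. Expanding the product measure writes $\overline W_t$ as the average of $2^{n-1}$ conditional expectations of $W_t^+$, one for each subset of these sides. So Lemma \ref{entropy} applies, by Jensen's inequality.

In both cases $W_T$ is block diagonal. Since $|\pi_iQ|=w(Q)$, the quantity $\E\tr P_TW_T$ is at most the sum of the masses.
\end{proof}

Lastly, every interval in $\{0,\dots,2^m\}$ is a union of dyadic intervals, at most two of each length. This gives the following inequality, which underlies the variational Rademacher--Menshov theorem of \cite{LL}.

\begin{lemma}\label{rm}
For any function $g$ on $\{0,\dots,2^m\}$,
\[
\|g\|_{V^2}\le\sqrt2\sum_{l=0}^m\Big(\sum_{0\le j<2^{m-l}}|g((j+1)2^l)-g(j2^l)|^2\Big)^{1/2}.
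\]
\end{lemma}

\section{A second-order bound on a single cube}\label{cubesection}

Let $G_0,\dots,G_n$ be functions with $G_i$ independent of $x_i$. For $1\le k\le n$ put
\begin{equation}\label{partial}
U_k=G_0\cdots G_{k-1},\qquad V_k=G_k\cdots G_n,
\end{equation}
and let $\Omega=(U_1,\dots,U_n,V_1,\dots,V_n)$. Fix $Q\in\T$. We regard $\Omega$ as a function $h$ of $x_0$ with values in $L^2(\pi_0Q;\R^{2n})$. For $j\ge1$ and fixed $z$, we also regard it as a function $h_z$ of $x_j$ with values in $L^2(I_0;\R^{2n})$. Define
\[
\Delta_{0,l}(Q)=\E_J\,d(h;I_0,J)^2,\qquad\Delta_{j,l}(Q)=\E_{z\in Z(Q)}\E_J\,d(h_z;I_j,J)^2,
\]
where $J$ runs over the $2^l$ dyadic subintervals of $I_0$, respectively $I_j$, of relative length $2^{-l}$. Also let
\[
\Theta_i(Q)=\E_Q\big|\E_{x_i\in I_i}\phi_{Q,i}\Omega\big|^2.
\]

\begin{proposition}\label{cube}
We have
\[
|\Lambda_Q(G)|\lesssim\Theta_0(Q)+\Theta_n(Q)+\sum_{j=0}^n\sum_{l\ge1}2^{-l}\Delta_{j,l}(Q).
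\]
\end{proposition}

Multiplication by a bump is not a small operator. However, it is the sum of an operator which is small on $\Omega$ and the transpose of that operator.

\begin{lemma}\label{split}
Let $h$ be a Hilbert space valued step function on $I$ and let $\phi$ be a bump on $I$. There is an operator $D$ on scalar step functions such that $D+D^T$ is multiplication by $\phi$ and, with $D$ acting componentwise,
\[
\E_I|Dh|^2\le2\sum_{l\ge1}2^{-l}\,\E_{J:\,|J|=2^{-l}|I|}\,d(h;I,J)^2.
\]
\end{lemma}

\begin{proof}
Restrict to the span of the values of $h$, so that $P=\E_Ihh^T$ is invertible. Let $v_\alpha$ be orthonormal eigenvectors of $P$ with eigenvalues $p_\alpha$. The functions $e_\alpha=p_\alpha^{-1/2}\ip{h}{v_\alpha}$ are orthonormal. Complete them to an orthonormal basis of the step functions, assigning $p_\alpha=0$ to the new elements. In this basis let $\phi_{\alpha\beta}=\E_I\phi e_\alpha e_\beta$ and
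\[
D_{\alpha\beta}=\frac{p_\alpha}{p_\alpha+p_\beta}\,\phi_{\alpha\beta},
\]
where $0/0$ is read as $1/2$. Then $D+D^T=\phi$. Symmetrizing in $\alpha,\beta$ gives
\[
\E_I|Dh|^2=\sum_{\alpha,\beta}p_\beta D_{\alpha\beta}^2=\frac12\sum_{p_\alpha,p_\beta>0}\frac{p_\alpha p_\beta}{p_\alpha+p_\beta}\phi_{\alpha\beta}^2=\frac12\big|\E_I\phi hh^T\big|_P^2,
\]
where $|X|_P^2=\sum\ip{Xv_\beta}{v_\alpha}^2/(p_\alpha+p_\beta)$ defines a norm on matrices.

Fix $l$. For each $J$ of relative length $2^{-l}$, choose $R_J$ with $R_JR_J^T=\E_Jhh^T$ such that $Y_J=R_J-P^{1/2}$ satisfies $|Y_J|=d(h;I,J)$. Since $\phi^{(l)}$ has mean zero,
\[
\E_I\phi^{(l)}hh^T=\E_J\,\phi^{(l)}(J)\,Y_JR_J^T+P^{1/2}\,\E_J\,\phi^{(l)}(J)\,Y_J^T,
\]
where $\E_J$ now averages over the choice of $J$. Each term on the right has $|\cdot|_P$-norm at most $2^{-l}(\E_J|Y_J|^2)^{1/2}$. For the second term, use $|P^{1/2}Y|_P\le|Y|$. For the first, use $p_\alpha+p_\beta\ge p_\beta$ and Bessel's inequality for the functions $J\mapsto p_\beta^{-1/2}R_J^Tv_\beta$, which are orthonormal because the average of $R_JR_J^T$ is $P$. Summing in $l$ and applying Cauchy--Schwarz finishes the proof.
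\end{proof}

\begin{proof}[Proof of Proposition \ref{cube}]
Write $\phi_i=\phi_{Q,i}$ and $\ip fg=\E_Qfg$. Apply Lemma \ref{split} to $h$ and to each $h_z$. We obtain an operator $D_0$ which acts in $x_0$ and does not depend on $x'$. For $j\ge1$ we obtain an operator $D_j$ which acts in $x_j$ and may depend on $z$, but not on $x_0$. They satisfy $D_i+D_i^T=\phi_i$ and
\[
\epsilon_i^2:=\E_Q|D_i\Omega|^2\le2\sum_l2^{-l}\Delta_{i,l}(Q).
\]
For $j\ge1$ let $\chi_j=\prod_{i\ne0,j}\phi_i$, so that $|\chi_j|\le1$. The operators $D_0,D_0^T$ commute with $D_j,D_j^T$, and all four commute with $\chi_j$. Put
\[
p_k=\ip{\phi_1\cdots\phi_nD_0U_k}{V_k},\qquad q_{j,k}=\ip{\chi_j\phi_0D_jU_k}{V_k}.
\]
Since $\phi_jD_0-\phi_0D_j=D_j^TD_0-D_0^TD_j$, we have
\begin{equation}\label{bridge}
|p_k-q_{j,k}|=\big|\ip{\chi_jD_0U_k}{D_jV_k}-\ip{\chi_jD_jU_k}{D_0V_k}\big|\le2\epsilon_0\epsilon_j.
\end{equation}
The function $G_j$ does not depend on $x_j$, so it commutes with $D_j$. Hence $q_{j,j}=q_{j,j+1}$, and \eqref{bridge} yields
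\begin{equation}\label{move}
|p_{j+1}-p_j|\le4\epsilon_0\epsilon_j\qquad(1\le j<n).
\end{equation}
Thus the factors can be moved from $V$ to $U$ one at a time, each at a second-order cost.

It remains to treat the two ends. Since $U_1=G_0$, the function $\chi_1D_1U_1$ does not depend on $x_0$. Averaging in $x_0$ first gives $|q_{1,1}|\le\epsilon_1\Theta_0^{1/2}$. Since $V_n=G_n$, the function $D_0V_n$ does not depend on $x_n$. Averaging in $x_n$ first gives
\[
|\Lambda_Q(G)-p_n|=|\ip{\phi_1\cdots\phi_nU_n}{D_0V_n}|\le\epsilon_0\Theta_n^{1/2}.
\]
These two bounds, \eqref{move}, and \eqref{bridge} with $j=k=1$ prove the proposition.
\end{proof}

\section{A majorization lemma}\label{majsection}

The quantities in Proposition \ref{cube} depend on all sides of $Q$, so \eqref{count} does not apply to them. A majorant removes the dependence on one side. We construct majorants in Proposition \ref{majprop}, with the help of Propositions \ref{chaining} and \ref{exchange}.

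Let $\|\Phi\|_\sharp$ be the infimum of $\sum_{i=0}^n\|e_i\|_{L^2(Q_0)}$ over functions $e_i\ge0$ such that $e_i$ is independent of $x_i$ and $|\Phi|\le\sum_ie_i$. Clearly $\|\Phi\|_2\le\|\Phi\|_\sharp$.

\begin{proposition}\label{majprop}
Let $\Phi_0,\dots,\Phi_m$, $m\le n$, have size at most $M$, and let $\Phi_0$ be independent of one of $x_0,\dots,x_n$. For $1\le k\le m$ let $F^k$ be bounded by one and independent of one of $x_1,\dots,x_n$. Put
\[
K=1+\|\Phi_0\|_2^2+N\sum_{k=1}^m\|\Phi_k-F^k\Phi_{k-1}\|_\sharp^2.
\]
Then for every $k$ and every $j\in\{0,\dots,n\}$, the function $\Phi_k$ has a $j$-majorant of mass $\lessapprox K$.
\end{proposition}

Consider a function $\Phi$ of size at most $M$ and cubes $Q'\subset Q$ in $\T$, with sides $I_i'\subset I_i$. Let
\[
\overline C=\int aa^T\,d\mu_{I_0,I_0'},\qquad\overline B=\int uu^T\,d\mu_{\pi_0Q,\pi_0Q'}.
\]
For $j\ge1$ abbreviate $\mu=\mu_{Z(Q),Z(Q')}$, and define
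\begin{align*}
\gamma_0(Q,Q')&=d_{\overline B}\big(C(I_0),C(I_0')\big)^2,\\
\gamma_j(Q,Q')&=\int d_{\overline C}\big(b_z(I_j),b_z(I_j')\big)^2\,d\mu(z).
\end{align*}
Set
\[
\en_j(\Phi)=\max_{\nu}\sum_{1\le t\le N,\ \nu\mid t}\ \sum_{Q'\in\T_t}w(Q')\,\gamma_j(Q,Q'),
\]
where $\nu\in\{1,2,4,\dots\}$ and $Q$ is the cube of $\T_{t-\nu}$ containing $Q'$.

By \eqref{intrinsic}, the distance in $\gamma_j$ equals $d(h;I_j,I_j')$, where $h(x_j)=\Phi(\cdot,x_j,z)$ takes values in $L^2(\mu_{I_0,I_0'})$. There is an analogous formula for $\gamma_0$. So the energies do not depend on the representation of $\Phi$, and $\en_j(\Phi)=0$ if $\Phi$ is independent of $x_j$.

\begin{proof}[Proof of Proposition \ref{majprop}]
The triangle inequality gives $\|\Phi_k\|_2^2\lesssim K$. By Proposition \ref{chaining} it suffices to show that all energies of each $\Phi_k$ are $\lessapprox K$. By Proposition \ref{exchange} it is enough to show this for one energy of each $\Phi_k$. For $k=0$, one of the energies vanishes.

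Assume the assertion for $\Phi_{k-1}$, and let $F^k$ be independent of $x_j$, where $j\ge1$. For fixed $z$, multiplication by $F^k(\cdot,z)$ is a contraction of $L^2(\mu_{I_0,I_0'})$ which does not depend on $x_j$. By \eqref{intrinsic} and monotonicity in the weight, it does not increase $d(h;I_j,I_j')$. With $E=\Phi_k-F^k\Phi_{k-1}$, the triangle inequality and \eqref{factor} now give
\[
\gamma_j[\Phi_k](Q,Q')\lesssim\gamma_j[\Phi_{k-1}](Q,Q')+\int E^2\,d\mu_{Q,Q'}.
\]
Suppose $|E|\le\sum e_i$ with $e_i$ independent of $x_i$. For fixed $t$ and $\nu$, the integral $\int e_i^2\,d\mu_{Q,Q'}$ depends only on $\pi_iQ'$. Its average over all dyadic cubes of side $\ell_t$ in $\pi_iQ_0$ is $\|e_i\|_2^2$. Hence \eqref{count} gives
\[
\en_j(\Phi_k)\lesssim\en_j(\Phi_{k-1})+N\|E\|_\sharp^2\lessapprox K.\qedhere
\]
\end{proof}

\begin{proposition}\label{chaining}
Let $\Phi$ have size at most $M$, and let $0\le j\le n$. Then $\Phi$ has a $j$-majorant of mass $\lessapprox\|\Phi\|_2^2+\en_j(\Phi)$.
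\end{proposition}

\begin{proof}
First let $j=0$. For each pair $(Q,Q')$ occurring in the energy with step $\nu$, let $X_{Q',\nu}$ be the matrix of Lemma \ref{bures}(i) for $P=C(I_0)$, $P'=C(I_0')$ and $W=\overline B$. Put $L=2+\log_2N$. Define $X_{Q_0}$ to be $L$ times the matrix $C$ of the top cube, and let $X_{Q'}=L\sum_{\nu\mid t}X_{Q',\nu}$ for $Q'\in\T_t$, $t\ge1$.

The binary expansion of $t$ provides integers $0=t_0<\dots<t_m=t$, with $m+1\le L$, such that $t_i-t_{i-1}$ is a power of two dividing $t_i$. Apply the inequality of Lemma \ref{bures}(i) along the ancestors of $Q'$ in these generations, and then Cauchy--Schwarz. This proves \eqref{maj0}. The norms are at most $4L^2M^2\le M^8$. Since $B(Q')\le2^n\overline B$, the mass is $\lesssim L\|\Phi\|_2^2+L^2\en_0(\Phi)$.

For $j\ge1$ make the same construction for each $z\in Z(Q')$, with $P=b_z(I_j)$, $P'=b_z(I_j')$ and $W=\overline C$. To bound the mass, use that $C(I_0')\le2\overline C$ and that the uniform probability measure on $Z(Q')$ is at most $2^{n-1}\mu$.
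\end{proof}

\begin{proposition}\label{exchange}
Let $\Phi$ have size at most $M$, and let $1\le j\le n$. Then
\begin{align}
\en_j(\Phi)&\lessapprox1+\|\Phi\|_2^2+\en_0(\Phi),\label{zerotoj}\\
\en_0(\Phi)&\lessapprox1+\|\Phi\|_2^2+\en_j(\Phi).\label{jtozero}
\end{align}
\end{proposition}

\begin{proof}
Fix $\nu$ and a pair $(Q,Q')$ with step $\nu$. Write $C,C',b_z,b_z'$ for $C(I_0)$, $C(I_0')$, $b_z(I_j)$, $b_z(I_j')$, so that
\[
2\overline C=C+C',\qquad2\overline B=\int(b_z+b_z')\,d\mu(z).
\]
We will apply Lemma \ref{sums} to the single function $\Phi$ and the scales $\ell_0,\ell_\nu,\ell_{2\nu},\dots$, with the majorants from Proposition \ref{chaining}.

By Lemma \ref{bures}(i) there is a positive $X$ with $\overline C\le\frac32C+X$ and $\tr X\overline B=\gamma_0(Q,Q')$. By \eqref{maj0}, $C\le W:=\sum_{\tilde Q:\,\pi_0\tilde Q\supset\pi_0Q}X_{\tilde Q}$. Therefore Lemma \ref{bures}(ii) gives
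\[
\gamma_j(Q,Q')\le\frac32\int d_W(b_z,b_z')^2\,d\mu(z)+4\gamma_0(Q,Q').
\]
The integral depends only on $\pi_0Q'$, so \eqref{count} applies to it. When $\pi_0Q'$ is random, averaging over $Z(Q')$ with $\pi_0Q$ and $I_j'$ fixed turns $\mu$ into the uniform measure on $Z(Q)$. The resulting sum over the generations is the one in Lemma \ref{sums}(a). This proves \eqref{zerotoj}.

In the other direction, Lemma \ref{bures}(i) gives positive matrices $X_z$, $z\in Z(Q)$, with $b_z'\le2b_z+2X_z$ and $\int\tr\overline CX_z\,d\mu=\gamma_j(Q,Q')$. By \eqref{majj},
\[
\overline B\le\frac32\overline W+\int X_z\,d\mu,\qquad\text{where}\quad\overline W=\sum_{\tilde Q:\,\pi_j\tilde Q\supset\pi_jQ}\int Y_{\tilde Q}\,d\mu.
\]
By Lemma \ref{bures}(ii),
\[
\gamma_0(Q,Q')\le\frac32d_{\overline W}(C,C')^2+4\gamma_j(Q,Q').
\]
The first term on the right depends only on $\pi_jQ'$. Now \eqref{count} and Lemma \ref{sums}(b) give \eqref{jtozero}.
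\end{proof}

\section{Proof of Theorems \ref{main} and \ref{schatten}}\label{proofsection}

We begin with the estimate for one tree. Functions are no longer assumed to be step functions.

\begin{proposition}\label{tree}
For $0\le i\le n$ let $F_i,G_i$ be bounded functions on $Q_0$ which are independent of $x_i$. Suppose that each $G_i$ has size at most $M$, that $G_0=F_0$, and that $|F_i|\le1$ for $0<i<n$. Put
\[
\rho=\sum_{i=1}^n\|F_i-G_i\|_2\prod_{k<i}(1+\|G_k\|_\infty)\prod_{k>i}(1+\|F_k\|_\infty).
\]
Then
\[
\sum_{Q\in\T}w(Q)|\Lambda_Q(F)|\lessapprox K:=1+\|F_0\|_2^2+\|F_n\|_2^2+N^2\rho^2.
\]
\end{proposition}

\begin{proof}
Replace all functions by their conditional expectations on a fine dyadic grid. This preserves the hypotheses and does not increase $K$, and each $\Lambda_Q(F)$ is recovered in the limit. So we may assume that they are step functions.

Telescoping gives
\begin{equation}\label{products}
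\Big\|\prod_{i\in S}F_i-\prod_{i\in S}G_i\Big\|_\sharp\le\rho\qquad(S\subset\{0,\dots,n\}).
\end{equation}
By \eqref{count}, replacing $F$ by $G$ in the sum costs $O(N\rho)=O(K)$. The partial products \eqref{partial} have size at most $M^n$, and we may replace $M$ by $M^n$. By \eqref{products}, both $U_{k+1}-F_kU_k$ and $V_k-F_kV_{k+1}$ have $\sharp$-norm at most $2\rho$ for $1\le k<n$. Apply Proposition \ref{majprop} to $U_1,\dots,U_n$ and to $V_n,\dots,V_1$. It shows that every component of $\Omega$ has, for every $j$, a $j$-majorant of mass $\lessapprox K$. By Proposition \ref{cube} it remains to prove
\begin{equation}\label{twosums}
\sum_Qw(Q)\Delta_{j,l}(Q)\lessapprox lK,\qquad\sum_Qw(Q)\big(\Theta_0(Q)+\Theta_n(Q)\big)\lessapprox K.
\end{equation}

Let the superscript $k$ label the components of $\Omega$. By \eqref{intrinsic}, the distances in $\Delta_{0,l}$ and in $\Delta_{j,l}$, $j\ge1$, are respectively
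\[
d_{\bigoplus B^k(Q)}\big(\mathbf C(I_0),\mathbf C(J)\big),\qquad d_{\bigoplus C^k(I_0)}\big(\mathbf b_z(I_j),\mathbf b_z(J)\big).
\]
Divide the generations into $l$ classes according to $\log_2\ell_t$ modulo $l$. Within one class, list the numbers $\ell_t$ and $2^{-l}\ell_t$ in decreasing order without repetition. Then $2^{-l}\ell_t$ immediately follows $\ell_t$. Use these scales in Lemma \ref{sums}. The second weight above is at most the weight in part (a) attached to $\pi_0Q$. The first is at most $2^{n-1}$ times the weight in part (b) attached to $\pi_1Q$, formed with the $1$-majorants. After these replacements, \eqref{count} and Lemma \ref{sums} give the first bound in \eqref{twosums}.

For the second bound consider one component $a\cdot u$ of $\Omega$. Its contribution to $\Theta_0(Q)$ is $\ip{B(Q)v}{v}$ with $v=\E_{I_0}\phi_{Q,0}a$. Using the $1$-majorant, this is at most
\[
\sum_{\tilde Q\supset Q}\E_{z\in Z(Q)}\big|\E_{I_0}\phi_{Q,0}\,Y_{\tilde Q}(z)^{1/2}a\big|^2.
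\]
We have $w(Q)=|I_0||Z(Q)|$, and only $O(1)$ cubes of $\T$ have a given side $I_0$ and a given $z\in Z(Q)$. For fixed $\tilde Q$ and $z$, apply Claim \ref{bessel} to $Y_{\tilde Q}(z)^{1/2}a$. Integrating in $z$ and summing in $\tilde Q$ gives a constant times the mass of the majorant. Similarly, with $j=n$, the contribution to $\Theta_n(Q)$ is at most
\[
\sum_{\tilde Q\supset Q}\E_{z\in Z(Q)}\big|\E_{I_n}\phi_{Q,n}\,X_{\tilde Q}^{1/2}u(\cdot,z)\big|^2,
\]
and Claim \ref{bessel} bounds its weighted sum by a constant times the mass of the $0$-majorant.
\end{proof}

We return to the flows. Let $T_0$ be the identity flow. For a function $f$ on $Y$ and $0\le i\le n$ put
\[
f^{y,i}(x)=f\big(T_i^{x_0+\dots+x_n}T_1^{-x_1}\cdots T_n^{-x_n}y\big).
\]
This function is independent of $x_i$, and by invariance of the measure
\begin{equation}\label{lift}
\int_Y\prod_{i=0}^nf_i^{y,i}(x)\,dy=\int_Yf_0\,\Pi_{x_0+\dots+x_n}.
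\end{equation}
Call $f_i$ \emph{$(M,\kappa)$-approximable} if for each $0<\eta<1$ there is $g$ with $\|f_i-g\|_2\le\eta$ such that, for almost every $y$, the function $g^{y,i}$ has size at most $(M/\eta)^\kappa$ up to a null set.

For $0<\delta\le1$, call a function $\theta$ on $\R$ \emph{$\delta$-admissible} if it is supported in $[-2,2]$, has integral zero, has total variation at most one, and satisfies $\|\theta\|_1\le\delta$. Given such functions $\theta_k$, write
\[
\mathcal T_k(f)=\int\Pi_s\,2^{-k}\theta_k(2^{-k}s)\,ds.
\]

\begin{proposition}\label{flows}
Let $\K\subset\Z$ have at most $M-2$ elements, and let each $\theta_k$ be $\delta$-admissible. If $f_1,\dots,f_n$ are bounded by one and $(M,\kappa)$-approximable, then
\[
\Big\|\sum_{k\in\K}\mathcal T_k(f)\Big\|_2\lessapprox\delta^{2/3}\big(\min_i\|f_i\|_2+M^{-1}\big).
\]
\end{proposition}

\begin{proof}
Relabel so that the minimum is attained at $i=n$. Let $\varphi$ be even, smooth and supported in $[-1,1]$, with $\hat\varphi\ge0$, $\hat\varphi(0)=0$ and $\int_0^\infty\hat\varphi(r)^{n+1}dr/r=1$. Write $\varphi_r=r^{-1}\varphi(\cdot/r)$. Let $\chi$ be one of $\varphi$, $\varphi'$, or the compactly supported primitive of $\varphi$. All three have integral zero. We first prove
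\begin{equation}\label{special}
\Big\|\int\Pi_s\sum_{t=0}^Nc_t\,(\chi*\varphi^{*n})_{r_t}(s-s_t)\,ds\Big\|_2\lessapprox\|f_n\|_2+M^{-1}.
\end{equation}
Here $N+2\le M$, $|c_t|\le1$, the numbers $r_0>\dots>r_N$ have ratios which are powers of two, and $|s_t|\le r_{t-1}$ for $t\ge1$.

The term $t=0$ is handled by Minkowski's inequality. Discard it and set $s_0=0$. Rescale time so that $4r_0=1$, and put $\ell_t=4r_t$. Divide $f_n$ by $\|f_n\|_2+M^{-1}$, so that now $\|f_n\|_2\le1$ and $|f_n|\le M$. Let $\mathcal T$ denote the resulting function inside the norm in \eqref{special}. We must show $\|\mathcal T\|_2\lessapprox1$, and may assume $\|\mathcal T\|_2\ge1$. Then $f_0=\mathcal T/\|\mathcal T\|_2$ satisfies $\|f_0\|_2=1$ and $|f_0|\lesssim M^2$.

For each $t$, consider the dyadic cubes $Q$ of side $\ell_t$ with $\pi_0Q\subset[0,1)^n$ which meet
\[
\Big\{\big|\textstyle\sum x_i\big|\le\ell_t\Big\}\cup\Big\{\textstyle\sum x_i=s_t\Big\}.
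\]
Since $|s_t|\le\ell_{t-1}$, these cubes form $O(1)$ trees. Let $t\ge1$, and let $I_1\times\dots\times I_n\subset[0,1)^n$ be a dyadic cube of side $\ell_t$. We can choose a dyadic interval $I_0$ of the same length, and points $p_i$ in the closed middle halves of the $I_i$, with $\sum p_i=s_t$. Indeed, as $p_1$ varies, the required value of $p_0$ fills a closed interval of length $\ell_t/2$. To the cube $I_0\times\dots\times I_n$ attach the functions $\chi((x_0-p_0)/r_t)$ and $\varphi((x_i-p_i)/r_t)$, $i\ge1$. They are bounded multiples of bumps. Attach zero to all other cubes. By \eqref{lift}, for each chosen cube
\[
\int_Y\Lambda_Q\big((f_i^{y,i})_i\big)\,dy=4^{-n-1}\int_\R\Big(\int_Yf_0\Pi_s\Big)(\chi*\varphi^{*n})_{r_t}(s-s_t)\,ds.
\]
The weights $w(Q)$ of the chosen cubes of one generation add up to one. Thus
\begin{equation}\label{dual}
\|\mathcal T\|_2=\int_Yf_0\mathcal T\lesssim\int_Y\sum_Qw(Q)\big|\Lambda_Q\big((f_i^{y,i})_i\big)\big|\,dy.
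\end{equation}

Put $g_0=f_0$, and choose approximants $g_1,\dots,g_n$ in this order so that
\[
\|f_i-g_i\|_2\prod_{k<i}(1+\|g_k\|_\infty)\le M^{-2}.
\]
A function of size at most $R$ is bounded by $R^2$. So by induction all $g_i^{y,i}$ can be taken of size at most $M^{C}$, with $C=C(n,\kappa)$. Apply Proposition \ref{tree} to $F_i=f_i^{y,i}$ and $G_i=g_i^{y,i}$ on each tree, with $M^C$ in place of $M$. Invariance of the measure gives $\int_Y\rho^2\lesssim M^{-2}$ and $\int_Y(\|F_0\|_2^2+\|F_n\|_2^2)\le2$. Hence the right side of \eqref{dual} is $\lessapprox1$, which proves \eqref{special}.

Now let $\theta$ be $\delta$-admissible. We can write $\theta*\varphi_r=\omega*\chi_r$, where $\chi$ depends only on $r$ and $\delta$, and $\omega$ is a signed measure on $[-2,2]$ with
\[
\|\omega\|\lesssim m(r):=\min(r,\delta,\delta/r).
\]
For $r\le\delta$ take $\omega=r\theta'$, for $\delta<r\le1$ take $\omega=\theta$, and for $r>1$ take $r^{-1}$ times the primitive of $\theta$. The reproducing formula $\theta=\int_0^\infty\theta*\varphi_r^{*(n+1)}\,dr/r$ therefore converges absolutely in $L^1$.

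Apply it to each $\theta_k$. For fixed $r$, the total kernel is $O(m(r))$ times an average of kernels
\[
\sum_{k\in\K}c_k\,(\chi*\varphi^{*n})_{2^kr}(s-s_k),\qquad|c_k|\le1,\quad|s_k|\le2^{k+1}.
\]
Split $\K$ into residue classes modulo the least positive integer $b$ with $2^br\ge2$. Each class gives a kernel of the form in \eqref{special}. Since $b\lesssim\log(2+1/r)$ and
\[
\int_0^\infty m(r)\log(2+1/r)\,\frac{dr}r\lesssim\delta^{2/3},
\]
the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schatten}]
Let $T_i$ translate the $i$-th coordinate of $Y=\Tor^n$, and put $f_i(y)=F_i(y_1+\dots+y_n,-y)$. The function to be estimated is $\int_{2^{-N}<|s|<1}\Pi_s(-x')\,ds/s$, and
\[
f_i^{y,i}(x)=F_i(x_0+y_1+\dots+y_n,\,x'-y).
\]
Write the singular value decomposition as $F_i=\sum_m\lambda_ma_m(x_0)u_m(x')$. Since $|F_i|\le1$, we have $|a_m|,|u_m|\le1/\lambda_m$, and $u_m$ is independent of $x_i$. At most $(\Gamma/\tau)^q$ terms have $\lambda_m>\tau$, and the sum of the others has squared $L^2$ norm at most $\tau^{2-q}\Gamma^q$. So $f_i$ is $(\Gamma,\kappa)$-approximable with $\kappa=\kappa(q)$. Apply Proposition \ref{flows} with $M=\Gamma(N+2)$ and with each $\theta_k$ a fixed multiple of $1_{1<|s|<2}/s$.
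\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the mean ergodic theorem, $\|P_{i,\sigma}f\|_\infty\le\|f\|_\infty$. Suppose that $f$ is real, $|f|\le1$ and $[f]_{q,i}\le\Gamma$. Let $g$ be the sum of those $P_{i,\sigma}f$ whose $L^2$ norm exceeds $\tau$. Then $g$ is real, it has at most $(\Gamma/\tau)^q$ terms, and $\|f-g\|_2^2\le\tau^{2-q}\Gamma^q$. For each term, the lift $(P_{i,\sigma}f)^{y,i}$ is an exponential in $x_0$ times a function of $x'$ bounded by one. Thus $f$ is $(\Gamma,\kappa)$-approximable with $\kappa=\kappa(q)$.

We next remove the dependence on the number of scales. Fix $m\ge1$. Choose such truncations $g_1,\dots,g_n$ of $f_1,\dots,f_n$, in this order, so that
\[
\|f_i-g_i\|_2\le2^{-m}(R_1\cdots R_{i-1})^{-1},
\]
where $R_i-1$ is the number of terms in $g_i$. This can be done with $R:=R_1\cdots R_n\le(2^m\Gamma)^{C(n,q)}$. The product $\prod g_i(T_i^sy)$ is a sum of at most $R$ exponentials in $s$, with coefficients bounded by one and with frequencies $\sigma$ that do not depend on $y$. Starting from $\K_0=\emptyset$, let $\K_m$ consist of $\K_{m-1}$, the integers with $|k|\le m$, and those $k$ for which
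\[
(2^mR)^{-3}\le2^k|\sigma|\le(2^mR)^3
\]
holds for one of these $\sigma$. The sets $\K_m$ increase to $\Z$, and $\log|\K_m|\lesssim m+\log\Gamma$.

We claim that for all $m\ge0$ and all $\delta$-admissible $\theta_k$,
\begin{equation}\label{block}
\Big\|\sum_{k\in\K_{m+1}\setminus\K_m}\mathcal T_k(f)\Big\|_2\lesssim\delta^{2/3}\beta_m,\qquad\beta_m:=2^{-m}(m+\log\Gamma)^{C_n}.
\end{equation}
For $m=0$ this is immediate from Proposition \ref{flows}. Let $m\ge1$. Admissibility gives
\[
|\hat\theta_k(\xi)|\lesssim\min(\delta|\xi|,\delta,|\xi|^{-1})\le\delta^{2/3}\min(|\xi|,|\xi|^{-1})^{1/3}.
\]
By the choice of $\K_m$, it follows that $\sum_{k\notin\K_m}\|\mathcal T_k(g)\|_\infty\lesssim\delta^{2/3}2^{-m}$. The difference $\mathcal T_k(f)-\mathcal T_k(g)$ equals
\[
\sum_{j=1}^nR_1\cdots R_j\ \mathcal T_k\Big(\frac{g_1}{R_1},\dots,\frac{g_{j-1}}{R_{j-1}},\frac{f_j-g_j}{R_j},f_{j+1},\dots,f_n\Big).
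\]
Each function displayed is bounded by one and has the relevant quantity $[\,\cdot\,]_{q,i}$ at most $\Gamma$. Apply Proposition \ref{flows} to the $j$-th term with $M=2^mR\,\Gamma\,(|\K_{m+1}|+2)$, using the $L^2$ norm of the $j$-th function. Since
\[
R_1\cdots R_j\big(R_j^{-1}\|f_j-g_j\|_2+M^{-1}\big)\le2^{1-m}
\]
and $\log M\lesssim m+\log\Gamma$, we obtain \eqref{block}.

Let $O_r$ denote $H_r$ or $A_r$. It is continuous in $r$ for almost every $y$. If $2^k\le r<r'\le2^{k+1}$, then $O_{r'}-O_r$ is an absolute constant times $\mathcal T_k(f)$ for a $\delta$-admissible $\theta_k$, where $\delta=2^{-k}(r'-r)$. Write $O_r-O_1=\sum_{m\ge0}O_r^m$, where $O_1^m=0$ and $O^m$ has the same increments as $O$ on $[2^k,2^{k+1}]$ for $k\in\K_{m+1}\setminus\K_m$, while it is constant on the other such intervals. The usual splitting into long and short jumps gives
\[
\|O_r^m\|_{V^2_r}\lesssim\|O^m_{2^k}\|_{V^2_k}+\Big(\sum_k\|O_r^m\|^2_{V^2_{2^k\le r\le2^{k+1}}}\Big)^{1/2}.
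\]

For the first term, enumerate $\K_{m+1}\setminus\K_m$ in increasing order and apply Lemma \ref{rm} to the partial sums of the increments. This produces $O(m+\log\Gamma)$ square functions, each over disjoint blocks of scales. Attaching an independent random sign to each block and using \eqref{block} with $\delta=1$, we see that each has $L^2$ norm $O(\beta_m)$.

For the second term, Lemma \ref{rm}, continuity and Minkowski's inequality give the pointwise bound
\[
\sqrt2\sum_{l\ge0}\Big(\sum_{0\le j<2^l}\sum_k\big|O^m_{2^k(1+(j+1)2^{-l})}-O^m_{2^k(1+j2^{-l})}\big|^2\Big)^{1/2}.
\]
For fixed $l$ and $j$, use random signs in $k$ and \eqref{block} with $\delta=2^{-l}$. The $L^2$ norm of the last display is then $\lesssim\sum_l2^{l/2}2^{-2l/3}\beta_m\lesssim\beta_m$. Altogether
\[
\|O_r\|_{L^2(V^2_r)}\lesssim\sum_{m\ge0}(m+\log\Gamma)\beta_m\lesssim(\log\Gamma)^{C_n+1},
\]
which is \eqref{maineq}.
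\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert transform}, arXiv:2603.20173 (2026).

\bibitem{BJL} R. Bhatia, T. Jain, and Y. Lim, \emph{On the Bures--Wasserstein distance between positive definite matrices}, Expo. Math. \textbf{37} (2019), 165--191.

\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{69} (1989), 5--45.

\bibitem{Ca} E. Carlen, \emph{Trace inequalities and quantum entropy: an introductory course}, Contemp. Math. \textbf{529} (2010), 73--140.

\bibitem{DOP1} Y. Do, R. Oberlin, and E. A. Palsson, \emph{Variational bounds for a dyadic model of the bilinear Hilbert transform}, Illinois J. Math. \textbf{57} (2013), 105--119.

\bibitem{DOP2} Y. Do, R. Oberlin, and E. A. Palsson, \emph{Variation-norm and fluctuation estimates for ergodic bilinear averages}, Indiana Univ. Math. J. \textbf{66} (2017), 55--99.

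\bibitem{DDRST} F. van Doorn, P. Durcik, J. Roos, L. Slav\'ikov\'a, and C. Thiele, \emph{A blueprint for the formalization of norm-variation of multiple ergodic averages for commuting transformations}, arXiv:2608.27321 (2026).

\bibitem{DKT} P. Durcik, V. Kova\v{c}, and C. Thiele, \emph{Power-type cancellation for the simplex Hilbert transform}, J. Anal. Math. \textbf{139} (2019), 67--82.

\bibitem{Ko} V. Kova\v{c}, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

\bibitem{La} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. \textbf{151} (2000), 35--57.

\bibitem{LT} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LL} A. Lewko and M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. \textbf{262} (2012), 2561--2607.

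\bibitem{NOT} F. Nazarov, R. Oberlin, and C. Thiele, \emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele, and J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{OA1} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Annular variation of the triangular Hilbert transform at the symmetric point}, preprint (2026), github.com/openai/math.

\bibitem{OA3} OpenAI, \emph{An $L^3$ bound for the trilinear Hilbert transform}, preprint (2026), github.com/openai/math.

\bibitem{Ta} T. Tao, \emph{Cancellation for the multilinear Hilbert transform}, Collect. Math. \textbf{67} (2016), 191--206.

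\bibitem{ZF} Y. Zeng and D. Fan, \emph{Variational estimates for the bilinear Hilbert transform}, arXiv:2611.20852 (2026).

\bibitem{ZK} P. Zorin-Kranich, \emph{Cancellation for the simplex Hilbert transform}, Math. Res. Lett. \textbf{24} (2017), 581--592.

\end{thebibliography}
\end{document}
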